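# Mirabolic character sheaves and Schur superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Ginzburg introduced a category of mirabolic $\mathcal D$-modules for $\mathfrak{gl}_n$, and Goyal introduced its analog for $\mathfrak{sp}_{2n}$. We determine both categories, in Type A for every non-integral twist $c$. The first is the category of modules over the $q$-Schur superalgebra with $q=e^{2\pi ic}$. The second is the category of modules over an explicit subalgebra of a Type C Schur algebra at $q=-1$. Under these equivalences, characteristic cycles become formal characters. In Type C we also classify the simple objects and identify quantum Hamiltonian reduction with the Schur functor.

## 1 Introduction

### 1.1

Let $G$ be a reductive group with Lie algebra $\mathfrak g$, and let $E$ be a symplectic representation of $G$ with Weyl algebra $\mathbb W$. Put $\mathcal A=\mathcal D(\mathfrak g)\otimes\mathbb W$. We consider two cases, each with a quantum co-moment map $\Theta:\mathfrak g\to\mathcal A$.

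- **Type A.** Here $V=\mathbb C^n$, $G=GL(V)$ and $E=V\oplus V^*$, so $\mathcal A=\mathcal D(\mathfrak g\times V)$. We fix $c\in\mathbb C\setminus\mathbb Z$, and $\Theta$ is the action by vector fields minus $c\operatorname{Tr}$.
- **Type C.** Here $E=V=\mathbb C^{2n}$ and $G=Sp(V)$. The map $\Theta$ is the sum of the adjoint vector field and the symmetrized quadratic Hamiltonian.

An $\mathcal A$-module is *equivariant* if $\Theta$ integrates to a rational action of $G$. Let $Z=\operatorname{Sym}(\mathfrak g)^G$ be the algebra of invariant operators with constant coefficients, with augmentation ideal $Z_+$. Let $\mathcal C$ be the category of finitely generated equivariant modules on which $Z_+$ acts locally nilpotently. Its simple objects are the *mirabolic character sheaves*.

The zero fiber $X\subseteq\mathfrak g\times\mathfrak g\times E$ of the moment map is the almost commuting scheme. It is given by $[x,y]+ij=0$ in Type A and by $[x,y]+i^2=0$ in Type C. Objects of $\mathcal C$ have characteristic variety in the Lagrangian $X^{nil}\subseteq X$ on which $y$ is nilpotent.

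The category was introduced in Type A in [GG] (we use the version on $\mathfrak g\times V$, as in [BB]) and in Type C in [Go]. Both papers show that $\mathbb H:M\mapsto M^G$ is a quotient functor onto the category $\mathcal O$ of a spherical Cherednik algebra. In general $\mathbb H$ has a kernel, so it does not determine $\mathcal C$. Our aim is to describe $\mathcal C$ itself.

### 1.2

Let $W$ be the Weyl group. For $k<n$, let $s_k$ be the reflection in $\alpha_k=e_k-e_{k+1}$. In Type C, let $s_n$ change the sign of $e_n$. Put $q=e^{2\pi ic}$ in Type A and $q=-1$ in Type C. Let $\mathcal H$ be the Hecke algebra of $W$ with quadratic relations
$$(T_k-q)(T_k+1)=0\quad(k<n),\qquad (T_n-1)(T_n-\sqrt{-1})=0\quad\text{(Type C)}.$$

A *weight* $a$ is a composition of $n$ into nonempty blocks, each carrying a sign. In Type A the plus blocks precede the minus blocks. In Type C all signs are plus. Let $W_a\subseteq S_n$ be the Young subgroup and $\mathcal H_a$ its Hecke algebra. For $s_k\in W_a$, let $\epsilon_a(k)$ be the sign of the block containing $k$. Define a character $\chi_a$ of $\mathcal H_a$ by $T_k\mapsto q$ on plus blocks and $T_k\mapsto-1$ on minus blocks, and set
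$$Y_a=\mathcal H\otimes_{\mathcal H_a}\chi_a,\qquad v_a=1\otimes1.$$

Suppose $w\alpha_k=\alpha_l$. Put $\sigma(w,k)=1$ if $we_k=e_l$, and $\sigma(w,k)=-1$ if $we_k=-e_{l+1}$. Call the shortest element $d$ of a double coset $W_adW_{a'}$ *admissible* if
$$\epsilon_a(l)=\sigma(d,k)\,\epsilon_{a'}(k)\quad\text{whenever } s_k\in W_{a'},\ s_l\in W_a,\ d\alpha_k=\alpha_l.$$
Such a $d$ gives a homomorphism $Y_a\to Y_{a'}$,
$$v_a\longmapsto m_d=\sum_u\chi_a(T_u)\,q^{-\ell(u)}\,T_{ud}\,v_{a'},\tag{1}$$
where $u$ runs over the shortest representatives of $W_a/(W_a\cap dW_{a'}d^{-1})$. Let $\mathsf S\subseteq\operatorname{End}_{\mathcal H}(\bigoplus_aY_a)$ be the span of these maps, and let $1_a$ be the projector onto $Y_a$.

In Type A, $\mathsf S$ is the $q$-Schur superalgebra $S_q(n|n,n)$ of Du and Rui [DR], up to the Morita equivalence that discards empty blocks. At $q=-1$ this means the specialization of the generic algebra.

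In Type C, a double coset is a pair of matrices with entries in $\mathbb Z_{\ge0}$. They count the coordinates sent from one block to another without and with a change of sign. The double coset is admissible when the second matrix has all entries at most $1$.

**Theorem 1.2.1.**

(a) *The space $\mathsf S$ is an algebra, and there is an equivalence $F$ from $\mathcal C$ to the category of finite dimensional right $\mathsf S$-modules.*

(b) *The irreducible components $\Lambda_a$ of $X^{nil}$ are indexed by weights up to reordering of the blocks. For every $M\in\mathcal C$, the characteristic cycle is*
$$CC(M)=\sum_a\dim\big(F(M)1_a\big)\,[\Lambda_a].$$

In Type A, the characteristic cycles of mirabolic character sheaves are thus the characters of the simple modules of the $q$-Schur superalgebra, including at roots of unity.

The weights with only plus blocks cut out the ordinary $q$-Schur algebra. Rouquier [Ro] proved that this algebra describes category $\mathcal O$ of the Cherednik algebra when $q\ne-1$. Gordon and Stafford [GS] expressed the characteristic cycles of standard modules by Kostka numbers. For $\mathcal C$ itself, Bellamy and Boos [BB] determined when it is semisimple. Cuspidal objects and the kernel of $\mathbb H$ were studied in [FG, BG], and Gunningham [Gu] proposed developing a mirabolic Springer theory.

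Supergroups also appear for mirabolic sheaves on the affine Grassmannian, with trivial twist in [BFGT] and generic twist in [BFT]. Mautner [Ma] realized the classical Schur algebra on the nilpotent cone. We do not treat integral $c$, nor the version of $\mathcal C$ on the group.

### 1.3

In Type C we also settle the classification of simple objects and the kernel of the functor of [Go].

**Theorem 1.3.1.** *In Type C the following hold.*

(a) *Simple objects of $\mathcal C$ correspond to pairs $(\lambda,\rho)$, where $\lambda$ is a partition of $n$ with $r$ distinct part sizes and $\rho$ is a character of $(\mathbb Z/2)^r$. Their number is the coefficient of $t^n$ in $\prod_{k\ge1}(1+t^k)/(1-t^k)$.*

(b) *Category $\mathcal O$ of the spherical Cherednik algebra is equivalent to $\mathcal H\text{-mod}$, and $\mathbb H$ becomes the Schur functor $M\mapsto F(M)1_{(1^n)}$. In particular, $\mathbb H(M)=0$ if and only if $\Lambda_{(1^n)}$ does not occur in $CC(M)$.*

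### 1.4 Organization

In §2 we show that projective objects of $\mathcal C$ are free over $\mathbb C[\mathfrak g]^G$ and remain projective on restriction to a Levi subgroup. The restriction functors are modeled on those of Bezrukavnikov and Etingof [BE]. We then represent the multiplicities of the $\Lambda_a$ by projective objects.

In §3 we compute morphisms between projectives from their behavior in codimension one, and prove Theorem 1.2.1. The model here is the double centralizer theorem of [GGOR]. At $q=-1$ that property fails for $\mathcal C$, and the failure produces the admissibility condition. Theorem 1.3.1 is proved in §4.

## 2 Projective objects

### 2.1 Reminder on the almost commuting scheme

Put $O=\mathbb C[\mathfrak g]^G$ and $\mathfrak c=\operatorname{Spec}O=\mathfrak h/W$. The variable $x$ is the point of $\mathfrak g$, and $y$ is the cotangent variable. We use the following results.

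**(A)** The variety $X^{nil}$ is Lagrangian. The moment map equations and the basic invariants of $y$ form a regular sequence, and by symmetry the same holds with $x$ in place of $y$. In Type C, the components of $X^{nil}$ are the closures of the loci where $y$ has a given Jordan type with all parts even [GG, Go].

**(B)** On a closed $G$-orbit in $X$, the elements $x,y$ are commuting and semisimple and the $E$-component is zero [GG, Lo]. Hence $\mathbb C[X]^G$ is finite over $O\otimes Z$.

**(C)** The algebra $(\mathcal A/\mathcal A\Theta(\mathfrak g))^G$ is the spherical Cherednik algebra $\mathbf eH_\kappa\mathbf e$, with $O$ and $Z$ corresponding to $\mathbb C[\mathfrak h]^W$ and $\operatorname{Sym}(\mathfrak h)^W$. In Type A, $\kappa\equiv\pm c$ modulo $\mathbb Z$. In Type C, $\kappa=(-1/4,-1/2)$ on long and short roots. The functor $\mathbb H$ is a quotient functor onto $\mathcal O(\mathbf eH_\kappa\mathbf e)$ [EG, GG, Go].

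**(D)** Monodromy on $\mathfrak c^{reg}$ identifies the quotient of $\mathcal O(H_\kappa)$ by its $O$-torsion objects with the finite dimensional modules over a Hecke algebra. The generator attached to a reflection $s$ has eigenvalues with ratio $-e^{\pm2\pi i\kappa_s}$ [GGOR].

Let $L$ be the centralizer of a point of $\mathfrak h$. Then $(L,E,\Theta|_{\mathfrak l})$ is a product of data of Type A and at most one datum of Type C. If $G$ is symplectic, the Type A factors have $c=\pm1/2$. The general results below apply equally to such products, and we write $\mathcal A_L$, $\mathcal C_L$, $X_L$ for the corresponding objects.

### 2.2 Freeness

For a finite dimensional $G$-module $U$, put $M_U=\operatorname{Hom}_G(U,M)$ and $Q_U=\mathcal A\otimes_{\mathcal U\mathfrak g}U$. Then $\operatorname{Hom}(Q_U,M)=M_U$, and $\mathcal A^G$ acts on $Q_U$ on the right. Let $eu$ be the Euler vector field on $\mathfrak g$.

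**Lemma 2.2.1.** *The space $(Q_U)_{U'}$ is finitely generated over the commutative ring $O\otimes Z$, where $O$ acts on the left and $Z$ on the right. Its higher Koszul homology with respect to the basic generators of $O$ vanishes.*

*Proof.* By (A), the Bernstein filtration gives $\operatorname{gr}Q_U=\mathbb C[X]\otimes U$. Both assertions hold for the associated graded by (A) and (B), and both lift. ∎

The module $Q_U/Q_UZ_+^k$ lies in $\mathcal C$, and every object of $\mathcal C$ is a quotient of such a module. It is holonomic by (A), so it has finite length and a finite dimensional endomorphism algebra. In particular, right multiplication by $eu$ satisfies a polynomial equation. Therefore $eu$ acts locally finitely on every $M\in\mathcal C$, and each $M_U$ is a finitely generated graded $O$-module.

A simple object with $M_U\ne0$ is a quotient of $Q_U/Q_UZ_+$. Hence:

(∗) *For each $U$, only finitely many simple objects have $M_U\neq0$.*

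**Proposition 2.2.2.** *The category $\mathcal C$ has enough projectives. If $P$ is projective, then every $P_{U'}$ is a free $O$-module.*

*Proof.* Fix $U$ and $\gamma\in\mathbb C$. By (∗), the real parts of the eigenvalues of $eu$ on $M_U$ are bounded below independently of $M$. Since $Z_+$ lowers degrees, a fixed power $Z_+^k$ kills the generalized $\gamma$-eigenspace of $M_U$ for all $M$.

This eigenspace is an exact functor of $M$. It is represented by the summand $P$ of $Q_U/Q_UZ_+^k$ on which right multiplication by $eu$ has generalized eigenvalue $\gamma$. So $P$ is projective and independent of $k\gg0$. Every simple object is a quotient of some such $P$, so it suffices to prove freeness for these.

The $O$-module $P_{U'}$ is a direct summand of the $Z_+$-adic completion of $(Q_U)_{U'}$. By Lemma 2.2.1, this completion is a flat base change over $O\otimes Z$, so its higher Koszul homology still vanishes. Thus $P_{U'}$ is a finitely generated graded $O$-module without higher Koszul homology, and is free. ∎

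To define characteristic cycles, we give functions on $\mathfrak g$, constant vector fields and $E$ the filtration degrees $0$, $2$ and $1$. This filtration differs from the Bernstein filtration by an Euler grading, so both give the same cycles on $\mathcal C$. In Type A the same is true of the order filtration, before or after Fourier transform in $\mathfrak g$ or $V$.

### 2.3 Restriction to Levi subgroups

We view modules as analytic sheaves over $\mathfrak c$ by applying $\mathcal O^{an}_{\mathfrak c}\otimes_O-$. Fix $b\in\mathfrak h$ with centralizer $L$. Let $O_b$ be the ring of holomorphic germs on $\mathfrak c$ at the image of $b$. Translation by $b$ identifies it with the ring of germs at $0$ on $\mathfrak c_L=\mathfrak h/W_L$.

By Luna's slice theorem, $G\times^L\mathfrak l\to\mathfrak g$ is an isomorphism over these germs. Restriction to the slice is therefore an equivalence
$$\{G\text{-equivariant }O_b\otimes\mathcal A\text{-modules}\}\ \simeq\ \{L\text{-equivariant }O_b\otimes\mathcal A_L\text{-modules}\}.\tag{2}$$
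This is the usual induction equivalence for $\mathcal D$-modules, after the action of $G$ on $\mathbb W$ is untwisted over $G\times\mathfrak l$. If $M$ corresponds to $M'$, then $M_U=\operatorname{Hom}_L(U,M')$. The same holds over the completion $\widehat O_b$.

A $G$-stable good filtration restricts to a good filtration. Hence characteristic cycles correspond under the étale map $G\times^LX_L\to X$ given near the slice by
$$(x,y,e)\longmapsto(b+x,\ y+y',\ e).\tag{3}$$
Here $y'\in\mathfrak l^\perp$ is determined by the moment map equation.

**Lemma 2.3.1.** *The functor $O_b\otimes-$ is an equivalence from $\mathcal C_L$ to the category of finitely generated equivariant $O_b\otimes\mathcal A_L$-modules whose isotypic components are finite over $O_b$. The same holds for $\widehat O_b$.*

*Proof.* Let $M'$ be such a module, and let $N$ be its submodule of vectors finite under the Euler field of $\mathfrak l$. The $eu$-eigenvalues on the successive quotients of the adic filtration of $M'_U$ tend to $+\infty$. So the completion of $M'_U$ is the product of its finite dimensional generalized eigenspaces. Their sum is a finitely generated graded module with the same completion. This treats isotypic components in the formal case.

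In the analytic case we must check that formal generalized eigenvectors converge. Lift $eu$ to a finite free module surjecting onto $M'_U$. A Jordan chain then solves a system $(\partial_{eu}+A)f=0$ with $A$ holomorphic. Its homogeneous components satisfy
$$(k+A_0)f_k=-\sum_{j\geq1}A_jf_{k-j},$$
which bounds them by a geometric series. Faithful flatness of completion now gives $M'=O_b\otimes N$.

The module $N$ is finitely generated because $M'$ is. Since $Z_+$ lowers degrees, $N\in\mathcal C_L$. Thus $M'\mapsto N$ is the inverse functor. ∎

Combining (2) with the lemma gives an exact functor $\operatorname{Res}_b:\mathcal C\to\mathcal C_L$. By finite presentation, the sheaf $M$ near $b$ is identified with the sheaf $\operatorname{Res}_bM$ near $0$. These identifications are transitive for chains of Levi subgroups.

**Proposition 2.3.2.** *The functor $\operatorname{Res}_b$ takes projectives to projectives.*

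*Proof.* For $N\in\mathcal C_L$, let $\widehat N$ be the corresponding $\widehat O_b\otimes\mathcal A$-module. Let $\Gamma\widehat N$ be its submodule of vectors killed by a power of $Z_+$. This submodule is a union of objects of $\mathcal C$, and
$$\operatorname{Hom}(\operatorname{Res}_bM,N)=\operatorname{Hom}_{\mathcal A}(M,\widehat N)=\operatorname{Hom}_{\mathcal A}(M,\Gamma\widehat N).$$
It suffices to show that $N\mapsto\Gamma\widehat N$ is exact.

Let $N'$ be the continuous dual of $\widehat N$, taken on each isotypic component. It is an equivariant right $\mathcal A$-module on which the maximal ideal of $b$ in $O$ acts locally nilpotently. By Lemma 2.3.1 its submodules correspond to quotients of $N$, so it has finite length. The right-handed form of Lemma 2.2.1 shows that its isotypic components are finitely generated over $Z$.

The isotypic components of $\widehat N$ are their full linear duals. So those of $\Gamma\widehat N$ are their Matlis duals at $Z_+$. Matlis duality is exact on finitely generated $Z$-modules. ∎

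Let $T$ be the maximal torus. Since $c\notin\mathbb Z$, the Weyl algebra generators give bijections between the weight spaces of any object of $\mathcal C_T$. By Kashiwara's lemma, $\mathcal C_T$ is semisimple with one simple object, whose invariants are $\mathbb C[\mathfrak h]$.

Consequently, over $\mathfrak c^{reg}$ an object $M$ is determined by the flat bundle $M^G$, and morphisms are the same as maps of local systems. We call the rank of this bundle the *rank* of $M$, and say that $M$ is *torsion* if its rank is zero.

### 2.4 Characteristic cycles

Let $\mathcal N$ be the nilpotent cone and $\mathfrak z$ the center of the Lie algebra under consideration. For $GL_k$, define two components of $X^{nil}$:
$$\Lambda_+=\overline{\{y\text{ regular nilpotent},\ j=0\}},\qquad\Lambda_-=\overline{\{y\text{ regular nilpotent},\ i=0\}}.$$

**Lemma 2.4.1.** *For $GL_k$, the only components of $X^{nil}$ on which $x\in\mathfrak z+\mathcal N$ are $\Lambda_\pm$. For $Sp_{2m}$ with $m\geq1$, there are none.*

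*Proof.* For $GL_k$, the components are the closures of the conormal bundles of the finitely many orbits of pairs $(y,i)$ in $\mathcal N\times V$. If $y$ is not regular, take $j=0$ and a nonscalar semisimple $x$ commuting with $y$.

Otherwise we may assume $V=\mathbb C[t]/t^k$, $y=t$ and $i=t^r$. If $0<r<k$, let $x$ act by $0$ on $t^p$ for $p<r$ and by $-1$ for $p\geq r$. Then $[x,y]+ij=0$ for a suitable $j$. The remaining cases $r=0$ and $r=k$ give $\Lambda_+$ and $\Lambda_-$.

For $Sp_{2m}$, split off a nondegenerate Jordan block $\mathbb C[t]/t^{2r}$ of $y$. Let $x$ act on it by $1/2$ on $t^p$ for $p<r$ and by $-1/2$ for $p\ge r$, and by zero on its complement. Then $[x,y]$ has rank one. So by (A), every component contains a point with $x$ not nilpotent. ∎

**Lemma 2.4.2.** *For $GL_k$ there are projective objects $P_\pm$ of rank one such that $\dim\operatorname{Hom}(P_\pm,M)$ is the multiplicity of $\Lambda_\pm$ in $CC(M)$. We have $jy=0$ on the characteristic variety of $P_+$, and $yi=0$ on that of $P_-$.*

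*Proof.* After Fourier transform in $\mathfrak g$, the objects of $\mathcal C$ are the finitely generated equivariant modules supported on $\mathcal N\times V$. Let $\iota:\Omega\hookrightarrow\mathfrak g\times V$ be the open set where
$$f=\det(i,yi,\dots,y^{k-1}i)\neq0.$$
Then $\Omega\simeq G\times\mathfrak c$. Every object restricts on $\Omega$ to a multiple of one simple module $\mathcal L$, and the multiple is the multiplicity of $\Lambda_+$. Hence $P_+=\iota_!\mathcal L$ represents this multiplicity and is projective.

Put $I_+=\iota_*\mathcal L$. Since $\Omega$ is the complement of a principal divisor, $I_+$ and $P_+$ have the same composition factors. The space $I_+^G$ is the delta module at $0\in\mathfrak c$, whose Hilbert series is a shift of that of $O$. So $I_+$ and $P_+$ have rank one.

Let $\delta$ be the delta function of $\mathcal N$. By the $b$-function lemma, $I_+$ is generated by $f^{c'}\delta$ for a sufficiently negative $c'\in\pm c+\mathbb Z$. For $v\in V$, consider the vector field moving $i$ in the direction $yv$. On $\Omega\cap(\mathcal N\times V)$ we can write $yv=gi$ with $g\in y\mathbb C[y]$ nilpotent, so the derivative of $f$ vanishes there. These vector fields therefore kill the generator. Their symbols are the entries of $jy$.

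For $P_-$, apply the Fourier transform in $V$ as well. ∎

Let $a$ be a weight, and let $L_a=\prod GL_{a_r}$ be the Levi subgroup with Weyl group $W_a$. Let $P_a^L\in\mathcal C_{L_a}$ be the product of the objects $P_\pm$ specified by the signs. It is projective, being the $!$-extension from a product of open sets.

Let $C$ be the real dominant chamber. Choose $b_a\in\overline C$ with centralizer $L_a$, and put
$$F_a(M)=\operatorname{Hom}(P_a^L,\operatorname{Res}_{b_a}M).$$

Take the corresponding product of the varieties $\Lambda_\pm$, and restrict it to the locus where the semisimple part of $x$ has centralizer $L_a$ in $G$. Let $\Lambda_a$ be the closure of the $G$-saturation of its image in $X$. It is irreducible. The eigenspaces of a generic $x$, and in Type A the vanishing of $i$ or $j$ on them, recover $a$ up to reordering.

**Proposition 2.4.3.** *We have $CC(M)=\sum_a\dim F_a(M)\,[\Lambda_a]$, summing over weights up to reordering. Each $F_a$ is represented by a projective object $P_a$, and $\bigoplus_aP_a$ is a projective generator of $\mathcal C$.*

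*Proof.* By (3) and Lemma 2.4.2, the multiplicity of $\Lambda_a$ is $\dim F_a(M)$.

Let $\Lambda$ be any component of the characteristic variety. In its image in $\mathfrak c$, choose a point $b$ whose centralizer $L$ has the least dimension. A local branch of $\Lambda$ at $b$ then gives a component of $X_L^{nil}$ on which the semisimple part of $x$ is central. By Lemma 2.4.1, $L$ has no symplectic factor and this component is a product of varieties $\Lambda_\pm$. We can reorder the blocks using $W$. In Type C, changing the signs of the coordinates in a block interchanges $\Lambda_+$ and $\Lambda_-$. So $\Lambda=\Lambda_a$ for some $a$.

Choose a $G$-module $U$ whose restriction contains an $L_a$-module generating $P_a^L$. If $F_a(M)\neq0$, then $M_U\ne0$. By (∗), the exact functor $F_a$ vanishes on all but finitely many simple objects. It is therefore represented by a projective object. Every nonzero object has a nonzero characteristic cycle, so the $P_a$ generate. ∎

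## 3 Construction of the equivalence

### 3.1 The monodromy functor

Let $K(M)$ be the space of horizontal sections of $M^G$ over the image of $C$ in $\mathfrak c^{reg}$. By (C) and (D), after rescaling the generators, $K$ is a quotient functor $\mathcal C\to\mathcal H\text{-mod}$ whose kernel consists of the torsion objects. The projective object $P_0$ representing $K$ therefore satisfies $K(P_0)\simeq\mathcal H$.

We also use $K$ for an object of $\mathcal C_L$, viewed as a sheaf near a point $b\in\overline C$. It then carries the operators $T_k$ with $s_k\in W_L$. This functor and the monodromy functor of $L$ both identify modules on the regular locus with local systems. Hence they differ only by a twist by a local system of rank one.

### 3.2 The walls

**Lemma 3.2.1.**

(a) *For $Sp_2$, and for $GL_2$ with $q\neq-1$, the functor $K$ is an equivalence. In the second case $P_+$ and $P_-$ are the two simple objects.*

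(b) *For $GL_2$ with $q=-1$, the indecomposable projectives are $P_0$, $P_+$ and $P_-$. We have $\operatorname{Hom}(P_\pm,P_\mp)=0$ and $\dim\operatorname{Hom}(P_\pm,P_0)=1$.*

*Proof.* For $Sp_2$ there are no nonzero torsion objects, by Lemma 2.4.1.

For $GL_2$, we have $jy\neq0$ on $\Lambda_-$ and $yi\neq0$ on $\Lambda_+$. Lemma 2.4.2 then gives $\operatorname{Hom}(P_\mp,P_\pm)=0$. By Lemma 2.4.1, a simple torsion object $M$ is a quotient of $P_+$ or $P_-$.

Suppose it is a quotient of $P_+$; the other case is symmetric. Its Fourier transform has a nonzero invariant section on $\Omega$. Multiplying by a power of $f$ gives a nonzero semi-invariant of $M$. By (C), we obtain a nonzero torsion module in category $\mathcal O$ of $S_2$, with parameter in $\pm c+\mathbb Z$. This forces $q=-1$, which proves (a).

If $q=-1$, then $\mathcal H$ is local. So $P_0$ is the projective cover of the only non-torsion simple object. The objects $P_\pm$ are torsion-free of rank one, hence indecomposable, and they cover all the torsion simples. Finally,
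$$\operatorname{Hom}(P_+,P_0)^*=\operatorname{Hom}(P_0,I_+)=K(I_+),$$
which is one dimensional. The same argument applies to $P_-$. ∎

Return to general $G$. Let $k<n$, and let $b$ lie in the relative interior of the wall of $C$ defined by $\alpha_k$. Then $L$ is $GL_2$ times a torus, and $\mathcal C_L$ is the category for $GL_2$. For a projective object $M$, let
$$K(M)^\pm_k\subseteq K(M)$$
be the sum of the images of $K(P_\pm)$ under all morphisms $P_\pm\to\operatorname{Res}_bM$.

By Proposition 2.3.2, $\operatorname{Res}_bM$ is a sum of the projectives listed in Lemma 3.2.1. These are invariant under translation along $\mathfrak z$. So the subspaces $K(M)_k^\pm$ are defined at every generic point of the complex hyperplane $\alpha_k=0$, and they are locally constant along it.

**Lemma 3.2.2.** *Let $M$ be projective and $w\alpha_k=\alpha_l$, with $k,l<n$. Then*
$$T_w\,K(M)_k^{\epsilon}=K(M)_l^{\sigma(w,k)\epsilon}.$$

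*Proof.* The operator $T_w$ is transport from $C$ to $w^{-1}C$, followed by the action of $w$. Transport is along a path whose imaginary part lies in $\overline C$, or in $-\overline C$ for the opposite orientation.

Both chambers have a face in the hyperplane $\alpha_k=0$, and they lie on the same side of it. Take the real part of the path close to this hyperplane. Away from the endpoints, take the imaginary part in the relative interior of the face $\alpha_k=0$ of $\pm\overline C$. The path then runs along the hyperplane and avoids all the others, so it preserves the two subspaces.

The element $w$ identifies the two $GL_2$-factors. If $\sigma(w,k)=-1$, it exchanges the standard representation with its dual inside $E$, and hence exchanges $P_+$ with $P_-$. Otherwise it preserves both. ∎

Suppose $q\neq-1$. The eigenvalues of $T_k$ on $K(P_+)$ and $K(P_-)$ have ratio $-q^{\pm1}$, and by the lemma they do not depend on $k$. We choose the orientation of loops and the scaling of $T_k$ so that they are $q$ and $-1$ respectively. Then $K(M)_k^\pm$ are the two eigenspaces of $T_k$.

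Suppose $q=-1$. Inspecting $P_0$, $P_+$ and $P_-$ gives
$$K(M)_k^++K(M)_k^-=\ker(T_k+1),\qquad K(M)_k^+\cap K(M)_k^-=\operatorname{im}(T_k+1).\tag{4}$$

In either case, Lemma 3.2.1 gives the following criterion for projectives on a wall. A linear map on $K$ commuting with $T_k$ comes from a morphism if and only if it preserves both subspaces. Indeed, for source $P_0$ the condition is automatic, and for source $P_\pm$ it is the definition.

### 3.3 Morphisms between projectives

**Proposition 3.3.1.** *Let $b\in\overline C$ have centralizer $L$, and let $M,N\in\mathcal C_L$ be projective. Then $K$ identifies $\operatorname{Hom}(M,N)$ with the space of linear maps $\varphi:K(M)\to K(N)$ such that, for every $s_k\in W_L$:*

- *$\varphi$ commutes with $T_k$;*
- *if $k<n$, then $\varphi(K(M)_k^\pm)\subseteq K(N)_k^\pm$.*

*Proof.* The conditions are necessary. The functor $K$ is injective on morphisms because $N$ is torsion-free, by Proposition 2.2.2.

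Conversely, let $B\subseteq\mathfrak c$ be the image of a small ball about $b$. The fundamental group of $B^{reg}$ is generated by the loops $T_k$ with $s_k\in W_L$. So $\varphi$ defines a morphism of analytic modules over $B^{reg}$.

Each component of the smooth locus of the discriminant in $B$ meets the image of a wall of $C$. By §3.2, the morphism extends across that wall, and by local constancy it extends across the whole component. For the long root in Type C there is no condition, by Lemma 3.2.1(a).

We now have maps $M_U\to N_U$ defined outside a subset of codimension two. Each $N_U$ is free, so they extend over $B$ by Hartogs' theorem. They still commute with the algebra action. By Lemma 2.3.1, the germ at $b$ is a morphism in $\mathcal C_L$. ∎

**Corollary 3.3.2.** *For projective $N\in\mathcal C$ there is a natural identification*
$$F_a(N)=\bigcap_{s_k\in W_a}K(N)_k^{\epsilon_a(k)}.\tag{5}$$

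*Proof.* The restriction of $P_a^L$ to a wall is projective of rank one, so it is $P_+$ or $P_-$. We claim that its sign is the sign of the block.

Suppose a plus block restricted to $P_-$. Its characteristic variety would contain a point of $\Lambda_-$ for $GL_2$ with $jy\ne0$, extended by zero on the other coordinates of $E$. At this point $i=0$, so $y'=0$ in (3). This contradicts Lemma 2.4.2. Minus blocks are symmetric.

Now apply Proposition 3.3.1 to $P_a^L$ and $\operatorname{Res}_{b_a}N$, which is projective by Proposition 2.3.2. ∎

**Proposition 3.3.3.** *There is an isomorphism $K(P_a)\simeq Y_a$ under which the element of $F_a(P_a)$ given by the identity corresponds to $v_a$.*

*Proof.* By (5), the identity gives a $\chi_a$-eigenvector in $K(P_a)$, and hence a map $\psi:Y_a\to K(P_a)$.

The module $K(P_0)=\mathcal H$ is free over the subalgebra generated by $T_k$. So its subspaces $K(P_0)^\pm_k$ are the full eigenspaces, by (4) when $q=-1$. Proposition 3.3.1 with $b=0$ and formula (5) then give
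$$\operatorname{Hom}_{\mathcal H}(K(P_a),\mathcal H)=\operatorname{Hom}(P_a,P_0)=\operatorname{Hom}_{\mathcal H}(Y_a,\mathcal H).$$
The composite identification is composition with $\psi$. Since $\mathcal H$ is a symmetric algebra, $\operatorname{Hom}_{\mathcal H}(-,\mathcal H)$ is an exact and faithful duality. Hence $\psi$ is an isomorphism. ∎

### 3.4 Proof of Theorem 1.2.1

By Propositions 3.3.1 and 3.3.3, $K$ embeds $\operatorname{End}(\bigoplus P_a)$ as a subalgebra of $\operatorname{End}_{\mathcal H}(\bigoplus Y_a)$. We show that the image is $\mathsf S$. By (5), we must show that
$$\bigcap_{s_l\in W_a}(Y_{a'})_l^{\epsilon_a(l)}=\operatorname{span}\{m_d:\ d\text{ admissible}\}.\tag{6}$$

The module $Y_{a'}$ has the basis $T_wv_{a'}$, where $w$ is shortest in $wW_{a'}$. By the Mackey formula, its $\chi_a$-eigenvectors have as a basis the elements $m_d$ of (1) for which $\chi_a$ agrees with the conjugate of $\chi_{a'}$ on $W_a\cap dW_{a'}d^{-1}$. If $q\neq-1$, this condition is admissibility and the left side of (6) is the space of all such eigenvectors. So (6) holds.

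Let $q=-1$. Now every double coset contributes an $m_d$. Fix $l<n$. The basis vectors $T_wv_{a'}$ are of two kinds.

1. The element $s_lw$ is also shortest in its coset. Such vectors come in pairs, each spanning a free module over the algebra generated by $T_l$.
2. We have $w\alpha_k=\alpha_l$ for some $s_k\in W_{a'}$. Then $T_l$ acts by $-1$. We give this vector the *color* $\sigma(w,k)\epsilon_{a'}(k)$.

We know that $v_{a'}\in(Y_{a'})_k^{\epsilon_{a'}(k)}$. By Lemma 3.2.2, a vector of color $\epsilon$ therefore lies in $(Y_{a'})_l^\epsilon$. The colored vectors form a basis of $\ker(T_l+1)/\operatorname{im}(T_l+1)$. So (4) shows that
$$(Y_{a'})_l^\epsilon=\operatorname{im}(T_l+1)\oplus\operatorname{span}\{\text{vectors of color }\epsilon\}.$$
Thus an element of $\ker(T_l+1)$ lies in $(Y_{a'})_l^\epsilon$ exactly when its coefficients on the vectors of color $-\epsilon$ vanish.

Suppose $d$ is not admissible. Then $T_dv_{a'}$ has color $-\epsilon_a(l)$ for some $s_l\in W_a$. It occurs in $m_d$ with coefficient $1$, and in no other $m_{d'}$. So $m_d$ cannot appear in an element of the left side of (6).

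Suppose $d$ is admissible. Let $T_{ud}v_{a'}$ be a term of $m_d$ that is colored for some $s_l\in W_a$, say $ud\alpha_k=\alpha_l$. Then
$$ds_kd^{-1}=u^{-1}s_lu\in W_a\cap dW_{a'}d^{-1}.$$
Since $d$ is shortest in its double coset, this element is a simple reflection $s_{l'}$. It lies in the same block of $a$ as $s_l$. Also $\sigma(ud,k)=\sigma(d,k)$, because $u$ changes no signs. By admissibility, the color is $\epsilon_a(l')=\epsilon_a(l)$. Hence $m_d$ belongs to the left side of (6).

This proves (6). Since $\bigoplus P_a$ is a projective generator, $F=\bigoplus F_a$ is the equivalence of part (a).

The formula in part (b) is Proposition 2.4.3. Each $\Lambda_a$ is a component of $X^{nil}$, because $F_a(P_0)\neq0$ by (5). There are no other components, because by (A) the characteristic variety of $Q_{\mathbb C}/Q_{\mathbb C}Z_+$ is all of $X^{nil}$. ∎

## 4 Character sheaves of Type C

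### 4.1 Simple objects

*Proof of Theorem 1.3.1(a).* After Fourier transform, the objects of $\mathcal C$ are the finitely generated equivariant modules supported on $\mathcal N$. By Kashiwara's lemma and minimal extension, a simple object is given by a nilpotent orbit $Gy$ and a simple $\mathbb W$-module $N$ equivariant for the centralizer $G_y$.

Let $h$ be the semisimple element of an $\mathfrak{sl}_2$-triple for $y$. Let $V_+\subseteq V$ be the sum of the positive eigenspaces of $h$. The associated variety of $N$ lies in the zero fiber of the moment map for $G_y$. By the $\mathfrak{sl}_2$-lemma of [Go, §2.2], this fiber is
$$\{v:\ v^2\in[\mathfrak g,y]\}=V_+.$$
Bernstein's inequality forces $V_+$ to be Lagrangian. So $y$ has Jordan type $2\lambda$ for a partition $\lambda$ of $n$.

A combination of $eu$ and the adjoint vector field of $h$ vanishes at $y$. Since both $eu$ and $\Theta(h)$ act locally finitely, so does the quadratic Hamiltonian of $h$ on $N$. For an $h$-stable good filtration, $\operatorname{gr}N$ is killed by a power of $V_+$. The real parts of the $h$-weights of $N$ are therefore bounded above, and $V_+$ acts locally nilpotently. By Kashiwara's lemma,
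$$N=(\mathbb W/\mathbb WV_+)\otimes N^{V_+}.$$

The Lie algebra of $G_y$ acts on the generator of $\mathbb W/\mathbb WV_+$ by $\pm\frac12\operatorname{Tr}_{V_+}$. The reductive quotient of $G_y$ is a product of orthogonal groups, one for each distinct part size of $\lambda$. So the character $\det_{V_+}$ has finite order, and this trace vanishes. Equivariant structures are therefore the same as representations of $\pi_0(G_y)=(\mathbb Z/2)^r$ on $N^{V_+}$, and the classification follows. ∎

### 4.2 The functor of Hamiltonian reduction

*Proof of Theorem 1.3.1(b).* The functor $K=F_{(1^n)}$ factors through the quotient functor $\mathbb H$. It is enough to show that a simple torsion object $M$ has $M^G=0$.

Suppose not. Then $M^G$ generates $M$, so the two have the same support in $\mathfrak c$. Choose a point $b$ of this support whose centralizer $L$ has the least dimension. Then $L\neq T$, and $\operatorname{Res}_bM$ is supported over the center of $\mathfrak l$. By Lemma 2.4.1, $L$ has no symplectic factor, so it has a factor $GL_k$ with $k\geq2$.

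The space $(\operatorname{Res}_bM)^L$ is nonzero. Its fiber at the origin of the center is a nonzero finite dimensional module over the spherical Cherednik algebra of the reflection representation of $S_k$. The co-moment map on this factor is the symmetrized one, so the parameter is $-1/2$, by the computation for short roots in [Go].

By [BEG], the Cherednik algebra of $S_k$ has finite dimensional modules only when its parameter has denominator exactly $k$. Hence $k=2$. At the parameter $-1/2$, the only finite dimensional simple module is the sign representation of $S_2$, which is killed by $\mathbf e$. This is a contradiction. ∎

**Example 4.2.1.** For $Sp_4$, the algebra $\mathcal H$ has simple modules of dimensions $1$, $1$ and $2$. The algebra $1_{(2)}\mathsf S1_{(2)}$ is spanned by $1$ and an element $\phi$ with $\phi^2=(1+\sqrt{-1})\phi$. The four character sheaves have characteristic cycles
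$$[\Lambda_{(1,1)}],\qquad[\Lambda_{(1,1)}],\qquad2[\Lambda_{(1,1)}]+[\Lambda_{(2)}],\qquad[\Lambda_{(2)}].$$
Only the last is killed by $\mathbb H$.
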